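\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\bc}{\mathrm{bc}}
\newcommand{\lbc}{\mathrm{lbc}}
\newcommand{\lbp}{\mathrm{lbp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Turning Local Biclique Covers into Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A biclique cover or partition of a graph is \emph{$r$-local} if no vertex lies in more than $r$ of its bicliques. Let $f_r(m)$ be the least $\ell$ such that every graph with an $r$-local cover by $m$ bicliques has an $\ell$-local biclique partition. Pinto proved that $f_2(m)$ has order $\log_2 m$, with leading constant between $1/2$ and $2$. King, Magnan and Palmer recently raised the lower value to $\ln 2=0.693\ldots$.

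We show that $f_2(m)/\log_2 m$ converges to a limit between $0.780$ and $0.862$. The main step is that a 1-cross intersecting set pair system with sets of size at most $n$ has at most $2.432^n$ pairs. The previous bound was $e^n$, and King, Magnan and Palmer asked whether its base could be lowered.

For every fixed $r$ we prove that $f_r(m)=O((\log m)^{\lfloor r/2\rfloor})$, and we show that this exponent is best possible for $r\leq 5$. In particular, a 4-local cover is not enough to guarantee an $O(\log m)$-local partition. Our upper bounds remain true when the $r$-local cover and the cover by $m$ bicliques are different, which answers a question of Pinto.
\end{abstract}

\section{Introduction}

\subsection{Local covers and local partitions}

A \emph{biclique} of a graph $G$ is a complete bipartite subgraph. A family of bicliques is a \emph{cover} of $G$ if every edge lies in at least one of them, and a \emph{partition} if every edge lies in exactly one. An \emph{$m$-cover} has at most $m$ members, and $\bc(G)$ is the least $m$ for which $G$ has one. A cover or partition is \emph{$r$-local} if each vertex belongs to at most $r$ members. We write $\lbc(G)$ and $\lbp(G)$ for the least $r$ such that $G$ has an $r$-local cover and an $r$-local partition respectively. Throughout, $\log$ is to base 2 and $\ln$ is the natural logarithm.

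The largest possible value of $\lbp$ for a given number of vertices is well understood; see \cite{erdospyber} and \cite{krapivin}. Pinto \cite{pinto} discovered that $\lbp$ is not bounded by any function of $\lbc$. To measure this, put
\begin{align*}
f_r(m)&=\max\{\lbp(G): G \text{ has an $r$-local $m$-cover}\},\\
g_r(m)&=\max\{\lbp(G): \lbc(G)\leq r \text{ and } \bc(G)\leq m\}.
\end{align*}
Clearly $f_r(m)\leq g_r(m)$. The main theorem of \cite{pinto}, together with an upper bound from the same paper, states that
\[\tfrac12\log\tfrac{m-1}{3}\leq f_2(m)\leq 2\lceil\log(m-1)\rceil+2.\]
King, Magnan and Palmer \cite{kmp} have since improved the lower bound to $(\ln 2)\log m-O(1)$. Pinto's first open question asks, in our notation, for $g_2(m)$.

In Sections \ref{crown} and \ref{two} we prove that
\[0.780\log m-2\leq f_2(m)\leq g_2(m)\leq 0.862\log m+8.\]
We also show that $f_2(m)$ and $g_2(m)$ differ by at most 8, and that $f_2(m)/\log m$ converges. We do not determine the limit.

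We then turn to larger $r$, for which we know of no earlier results beyond the lower bounds inherited from $r=2$. In Section \ref{upper} we show that
\[g_r(m)=O_r\big((\log m)^{\lfloor r/2\rfloor}\big).\]
So $f_3$ and $g_3$ still have order $\log m$. At $r=4$ the order changes: in Section \ref{four} we prove that
\[f_4(m)=\Omega\left(\frac{(\log m)^2}{(\log\log m)^4}\right).\]
Thus $\lfloor r/2\rfloor$ is the correct exponent for $2\leq r\leq5$. We leave open whether it is correct for $r\geq6$.

\subsection{Set pair systems}\label{pairs}

The case $r=2$ is closely tied to a problem in extremal set theory. Pairs of sets $(X_1,Y_1),\dots,(X_m,Y_m)$ form a \emph{1-cross intersecting system} if $X_i\cap Y_i=\emptyset$ for all $i$ and $|X_i\cap Y_j|=1$ for all $i\neq j$. Let $M(a,b)$ be the largest possible $m$ when all $|X_i|\leq a$ and all $|Y_i|\leq b$.

These systems were introduced by F\"uredi, Gy\'arf\'as and Kir\'aly \cite{fgk}. They are the same thing as biclique partitions of the \emph{crown graph} $H_m$, which is obtained from $K_{m,m}$ by deleting a perfect matching: $X_i$ and $Y_i$ list the bicliques containing the two ends of the $i$th deleted edge. So, writing $h(m)=\lbp(H_m)$, we have $h(m)\leq n$ if and only if $m\leq M(n,n)$. It is shown in \cite{fgk} that $M(1,1)=2$, that $M(2,2)=5$, and that
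\begin{equation}\label{product}
M(a+a',b+b')\geq M(a,b)\,M(a',b').
\end{equation}
Hence $h(mm')\leq h(m)+h(m')$, and $\Lambda=\lim_{n\to\infty} M(n,n)^{1/n}$ exists and is at least $\sqrt5=2.236\ldots$.

Bollob\'as's theorem \cite{bollobas} gives $M(n,n)\leq\binom{2n}{n}$. Holzman \cite{holzman} and Kostochka, McCourt and Nahvi \cite{kmn} improved this by constant factors. King, Magnan and Palmer \cite{kmp} proved that $M(a,b)\leq e^{\sqrt{ab}}$, and asked whether $\Lambda<e$. We show in Section \ref{crown} that $\Lambda<2.432$.

\section{Bounding $\lbp$ for crown graphs}\label{crown}

Let
\[\gamma=1-\frac{1}{2e^{3/2}}=0.8884\ldots.\]

\begin{theorem}\label{crownthm}
For all positive integers $a$ and $b$, we have $M(a,b)\leq e^{\gamma\sqrt{ab}}$. In particular, $\Lambda\leq e^\gamma<2.432$, and $h(m)\geq\gamma^{-1}\ln m$ for all $m$.
\end{theorem}

We start as in \cite{kmp}. Remove the bicliques from the all-ones matrix one at a time, largest first, and compare the trace, rank and norm of what remains. In \cite{kmp} each of these matrices is estimated separately, and the estimate is sharp only for multiples of orthogonal projections. We gain by estimating many of them together, using the fact that their \emph{differences} also have small rank.

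We write $\|\cdot\|$ for the Euclidean norm of a vector and $\|\cdot\|_F$ for the Frobenius norm of a matrix.

\begin{lemma}\label{flag}
Let $X>1$ and $y>0$. Let $F_\tau$, for $1\leq\tau\leq X$, be real $m\times m$ matrices of the form
\[F_\tau=F_1-\sum_{j:\,\tau_j\leq\tau}u_jv_j^T,\]
where there are finitely many $j$ and each $\tau_j>1$. Let $n(\tau)$ be the number of $j$ with $\tau_j\leq\tau$. Then
\[2\tr F_1-\frac{\|F_1\|_F^2}{2y}+\int_1^X\Big(2\tr F_\tau-\frac{\tau}{y}\|F_\tau\|_F^2\Big)d\tau
\leq 2y\rank F_1+y\int_1^X\frac{n(\tau)}{\tau}\,d\tau.\]
\end{lemma}

\begin{proof}
The subspaces $V_\tau=\operatorname{span}\{v_j:\tau_j\leq\tau\}$ are nested, so there is an orthonormal basis of $\mathbb R^m$ such that each $V_\tau$ is spanned by some of the basis vectors. For a basis vector $w$, let $\theta=\theta(w)$ be the least $\tau\leq X$ with $w\in V_\tau$, or $X$ if there is none. If $\tau<\theta$ then $w$ is orthogonal to $V_\tau$, so $F_\tau w=F_1w$.

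For any matrix $F$, we have $\tr F=\sum_w\langle w,Fw\rangle$ and $\|F\|_F^2=\sum_w\|Fw\|^2$. The contribution of $w$ to the left side of the lemma is therefore
\[\Big(2\theta\langle w,F_1w\rangle-\frac{\theta^2}{2y}\|F_1w\|^2\Big)
+\int_\theta^X\Big(2\langle w,F_\tau w\rangle-\frac\tau y\|F_\tau w\|^2\Big)d\tau.\]
Let $P$ be the orthogonal projection onto the range of $F_1$. Then $\langle w,F_1w\rangle\leq\|Pw\|\,\|F_1w\|$. Completing the square shows that the first bracket is at most $2y\|Pw\|^2$, whatever the value of $\theta$. In the same way, the integrand is at most $y/\tau$.

Now sum over $w$. We have $\sum_w\|Pw\|^2=\rank F_1$, and the number of $w$ with $\theta(w)<\tau$ is at most $\dim V_\tau\leq n(\tau)$. This gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crownthm}]
Let $m=M(a,b)$, and take the corresponding partition of $H_m$. We regard it as a partition of the off-diagonal positions of an $m\times m$ matrix into rectangles $A_j\times B_j$. Each row meets at most $a$ rectangles and each column meets at most $b$. Put $\rho_j=\sqrt{|A_j||B_j|}$ and $\sigma=\sum_j\rho_j$. By the Cauchy--Schwarz inequality, $\sigma\leq m\sqrt{ab}$.

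For $y>0$, let $N(y)$ be the number of $j$ with $\rho_j\geq y$. Let $F(y)$ be obtained from the all-ones matrix by replacing these $N(y)$ rectangles with zeros. Then
\[\tr F(y)=m,\qquad \rank F(y)\leq N(y)+1,\]
and, since $F(y)$ is a 0--1 matrix,
\[E(y):=\|F(y)\|_F^2=m+\sum_{j:\,\rho_j<y}\rho_j^2.\]
Apply Lemma \ref{flag} with $F_\tau=F(y/\tau)$, so that $n(\tau)=N(y/\tau)-N(y)$. After dividing by $y$, we obtain
\[\frac{2Xm}{y}\leq\frac{E(y)}{2y^2}+\int_1^X\frac{\tau E(y/\tau)}{y^2}\,d\tau+2N(y)+2+\int_1^X\frac{N(y/\tau)-N(y)}{\tau}\,d\tau.\]
We integrate this over $1\leq y\leq m$. Treating each rectangle separately, we have for every $\tau\geq1$
\[\int_1^m\frac{E(y/\tau)}{y^2}\,dy\leq m+\frac\sigma\tau,\qquad\int_1^mN(y)\,dy\leq\sigma,\]
\[\int_1^m\big(N(y/\tau)-N(y)\big)\,dy\leq(\tau-1)\sigma.\]
It follows that
\begin{align*}
2Xm\ln m&\leq\Big(\tfrac12+(X-1)+2+(X-1-\ln X)\Big)\sigma+\Big(\tfrac12X^2+2\Big)m\\
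&=\Big(2X+\tfrac12-\ln X\Big)\sigma+\Big(\tfrac12X^2+2\Big)m.
\end{align*}
Taking $X=e^{3/2}$ gives $\ln M(a,b)\leq\gamma\sqrt{ab}+2$.

To remove the additive constant, note that \eqref{product} gives
\[k\ln M(a,b)\leq\ln M(ka,kb)\leq k\gamma\sqrt{ab}+2\]
for every positive integer $k$, and let $k\to\infty$.
\end{proof}

\section{Graphs with $\lbc(G)=2$}\label{two}

We now show that, up to an additive constant, the problem for $r=2$ is exactly the problem for crown graphs.

\begin{theorem}\label{reduction}
For all $m\geq2$, we have $h(m)-2\leq f_2(m)\leq g_2(m)\leq h(m)+6$.
\end{theorem}

The first inequality is a bipartite version of Pinto's argument \cite{pinto}, which we include for completeness. For the last we follow \cite{pinto} in deleting a matching from each biclique of the cover. The new points are that these matchings can be controlled by $\bc(G)$ alone, and that each vertex has to pay for only one of them.

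We first fix some notation. Given a cover $B_1,B_2,\dots$, call the two classes of each $B_i$ class 0 and class 1. The \emph{label} $\lambda(v)$ of a vertex $v$ is the set of pairs $(i,\varepsilon)$ such that $v$ is in class $\varepsilon$ of $B_i$. Let $\bar\lambda(v)=\{(i,1-\varepsilon):(i,\varepsilon)\in\lambda(v)\}$. Then $uv$ is an edge if and only if $\lambda(u)$ meets $\bar\lambda(v)$. Two vertices with the same neighbourhood are \emph{twins}. Adding or deleting a twin does not affect $\bc$, $\lbc$ or $\lbp$, because twins can always be placed in the same bicliques.

\begin{proof}[Proof of Theorem \ref{reduction}]
For the first inequality, let $n=\lfloor m/2\rfloor$. Let $G$ be the bipartite graph whose two sides, the \emph{rows} and the \emph{columns}, are copies of $[n]^2$, with a row joined to a column if they agree in some coordinate. A \emph{line} is a subset of $[n]^2$ obtained by fixing one coordinate. The $2n$ lines give a 2-local $m$-cover of $G$.

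Fix an $\ell$-local partition of $G$. For $z\in[n]^2$, let $A\times B$ be the biclique containing the edge $(z,z)$. Call a line through $z$ \emph{good for $z$} if it meets $A$ or $B$ only in $z$. At least one of the two lines through $z$ is good. Indeed, if $A$ contains a point $x\neq z$ of one line, then no point $y\neq z$ of the other line is adjacent to $x$, and so the other line meets $B$ only in $z$.

Some line is therefore good for a set $T$ of $t=\lceil n/2\rceil$ of its points. Restrict the partition to $T\times T$. Each edge $(z,z)$ now lies in a star, and deleting it leaves a star or no edges at all. This gives an $\ell$-local partition of $H_t$. Since $m\leq5t$, we have $h(m)\leq h(t)+h(5)\leq\ell+2$.

For the last inequality, suppose that $G$ has a 2-local cover $B_1,B_2,\dots$ and also an $m$-cover $\mathcal K$. By deleting twins, we may assume that the labels with respect to the first cover are distinct. An edge is \emph{shared} if it lies in two of the $B_i$. The label of one end of a shared edge determines the label of the other. So each vertex is on at most one shared edge, and any two of the $B_i$ share at most two edges. Call $B_i$ \emph{heavy} if it shares an edge with more than $4m$ of the others, and \emph{light} otherwise.

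\begin{claim}
At most $m$ of the $B_i$ are heavy.
\end{claim}

\begin{proof}[Proof of claim]
Let $B_i$ share the edges $u_1v_1,\dots,u_tv_t$ with $t>4m$ different bicliques, where the $u_s$ are in class 0 of $B_i$. Some $K\in\mathcal K$ contains more than $4t$ of the $t^2$ edges $u_sv_{s'}$. So its classes can be named $K_0$ and $K_1$ in such a way that more than $2t$ of these edges have $u_s\in K_0$ and $v_{s'}\in K_1$. Hence $K_0$ contains at least three of the $u_s$, and $K_1$ contains at least three of the $v_s$.

A vertex adjacent to three of the $u_s$ must be in class 1 of $B_i$, as otherwise it would lie in three different members of a 2-local cover. Thus $K_1$ is contained in class 1 of $B_i$, and likewise $K_0$ is contained in class 0. No other $B_j$ contains three of the $u_s$, so $B_i$ is the only member of the cover containing $K$. Different heavy bicliques therefore give different members of $\mathcal K$.
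\end{proof}

Delete each shared edge from exactly one of its two bicliques, choosing a light one whenever possible. Every edge of $G$ now lies in exactly one of the resulting graphs. By the claim, each $B_i$ has lost a matching of size at most $8m$.

Suppose that $B_i=U\times V$ has lost a perfect matching between $U'\subseteq U$ and $V'\subseteq V$. What remains is the edge-disjoint union of a crown graph on $U'\cup V'$ and the two bicliques $(U\setminus U')\times V$ and $U'\times(V\setminus V')$. Partition the crown graph optimally. A vertex of $U'\cup V'$ is then used at most $h(8m)+1$ times, and any other vertex of $B_i$ at most twice. Each vertex of $G$ belongs to at most one of the crown graphs. Hence $\lbp(G)\leq h(8m)+3\leq h(m)+6$.
\end{proof}

By Section \ref{pairs}, $h(m)/\log m\to1/\log\Lambda$ and $h(m)\leq2\lceil\log_5m\rceil$. Theorems \ref{crownthm} and \ref{reduction} now give the following.

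\begin{corollary}\label{main}
For all $m\geq2$,
\[\gamma^{-1}\ln m-2\leq f_2(m)\leq g_2(m)\leq2\log_5m+8.\]
Both $f_2(m)/\log m$ and $g_2(m)/\log m$ converge to $1/\log\Lambda$, which lies between $0.780$ and $0.862$.
\end{corollary}

\section{Bounding $\lbp(G)$ when $\lbc(G)\leq r$}\label{upper}

\begin{theorem}\label{upperthm}
For every $r\geq2$ there is a constant $C_r$ such that $g_r(m)\leq C_r(\log m)^{\lfloor r/2\rfloor}$ for all $m\geq2$.
\end{theorem}

We first reduce to the case of a single cover that is both small and local. The next lemma also gives a polynomial bound, for fixed $r$, in the second question of \cite{pinto}. A similar count for concept lattices appears in \cite{albano}.

\begin{lemma}\label{onecover}
Let $D=\binom{2r}{r}$. If $\lbc(G)\leq r$ and $\bc(G)\leq m$, then $G$ has an $r$-local cover with at most $r(2m+1)^D$ bicliques.
\end{lemma}

\begin{proof}
Let $W_1,\dots,W_{2m}$ be the classes of the bicliques in an $m$-cover. For a vertex $v$, let $J(v)$ be the set of $j$ such that $v$ is adjacent to all of $W_j$. The neighbourhood of $v$ is the union of these $W_j$, so it is determined by $J(v)$.

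Suppose that the sets $J(v)$ shatter $\{j_1,\dots,j_b\}$. For each $s$, choose $v_s$ such that $J(v_s)$ contains all of these indices except $j_s$, and choose $w_s\in W_{j_s}$ not adjacent to $v_s$. Then $v_s$ is adjacent to $w_t$ if and only if $s\neq t$. Taking labels with respect to an $r$-local cover, we obtain sets $\lambda(v_s)$ and $\bar\lambda(w_t)$ of size at most $r$ that are disjoint exactly when $s=t$. Bollob\'as's theorem \cite{bollobas} states that this forces $b\leq D$.

By the Sauer--Shelah lemma \cite{sauer,shelah}, there are therefore at most $\sum_{i\leq D}\binom{2m}{i}\leq(2m+1)^D$ different sets $J(v)$. So at most $(2m+1)^D$ vertices remain after twins are deleted. An $r$-local cover of the remaining graph has at most $r(2m+1)^D$ members, and it extends to $G$.
\end{proof}

It now suffices to bound $f_r(m)$. For the rest of this section $G$ has vertex set $V$ and a fixed $r$-local $m$-cover, and implied constants depend only on $r$.

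The \emph{cost} of a set $E\subseteq V\times V$ is the least $c$ such that $E$ is a disjoint union of products $A\times B$, with each vertex in at most $c$ of the sets $A$ and at most $c$ of the sets $B$. The cost of a disjoint union is at most the sum of the costs, and the cost of an intersection is at most their product. If some orientation of $G$ has cost $c$, then $\lbp(G)\leq2c$.

Let $k=\lceil\log(2m+1)\rceil$. A \emph{test} assigns to each vertex $v$ a string $a(v)\in\{0,1\}^k$ and a set $N(v)$ of at most $r$ such strings. The pair $(u,v)$ \emph{passes} the test if $a(u)\in N(v)$, and it passes the \emph{reversed} test if $(v,u)$ passes. Let $\delta(u,v)$ be the least $t\geq0$ such that no member of $N(v)$ agrees with $a(u)$ in its first $t$ bits. If $(u,v)$ passes, put $\delta(u,v)=\infty$.

For $0\leq t\leq k$, each of the sets $\{\delta>t\}$ and $\{\delta=t\}$ has cost at most $r$. To see this, split the set into products according to the first $t$ bits of $a(u)$. Each $u$ is used at most once. For $\{\delta>t\}$, a vertex $v$ is used once for each prefix of length $t$ occurring in $N(v)$. For $\{\delta=t\}$ with $t\geq1$, it is used at most once for each prefix of length $t-1$ occurring in $N(v)$. The set $\{\delta=0\}$ is a single product. In particular, the pairs passing a test have cost at most $r$, and the pairs failing it have cost at most $r(k+1)$.

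So only failures are expensive. A theorem of Bir\'o, Howard, Keller, Trotter and Young \cite{biro} limits how many of them we need to certify. It states that the non-empty subsets of $[p]$ can be partitioned into intervals $\{Z:X\subseteq Z\subseteq Y\}$, each with $|Y|\geq p/2$.

\begin{lemma}\label{tests}
Given $p\leq r$ tests, some of which may be reversed, the set of pairs passing at least one of them has cost $O(k^{\lfloor p/2\rfloor})$.
\end{lemma}

\begin{proof}
Split the pairs according to which interval contains the set of tests that they pass. The interval from $X$ to $Y$ receives the pairs that pass every test in $X$ and fail every test outside $Y$. There are at most $\lfloor p/2\rfloor$ tests outside $Y$, so this set has cost at most $r^p(k+1)^{\lfloor p/2\rfloor}$.
\end{proof}

This is enough for bipartite graphs. In general we must also choose a direction for each edge, without losing a further factor.

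\begin{proof}[Proof of Theorem \ref{upperthm}]
Let $d=\lfloor r/2\rfloor$. Encode indices of bicliques, or elements of labels, as strings of length $k$. One string is kept spare. It is never placed in any $N(v)$, and it serves as $a(u)$ whenever the definitions below do not provide a value.

Let $V_0$ be the set of vertices that are in class 0 of at most $d$ bicliques, and let $V_1=V\setminus V_0$. Each vertex of $V_1$ is in class 1 of at most $d$ bicliques.

Direct the edges between these sets from $V_0$ to $V_1$. For $i\leq r$, consider the test in which $a(u)$ is the $i$th element of $\lambda(u)$ and $N(v)=\bar\lambda(v)$. A pair is an edge if and only if it passes one of these $r$ tests. By Lemma \ref{tests}, the edges from $V_0$ to $V_1$ have cost $O(k^d)$.

By symmetry, it remains to deal with the edges inside $V_0$. For $i\leq d$, let $a_i(u)$ be the index of the $i$th biclique having $u$ in class 0. Let $N(v)$ be the set of indices of the bicliques having $v$ in class 1. This defines $d$ tests, with associated functions $\delta_1,\dots,\delta_d$. Vertices $u,v\in V_0$ are adjacent if and only if $\delta_i(u,v)=\infty$ or $\delta_i(v,u)=\infty$ for some $i$.

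Say that $u$ and $v$ are \emph{tied at $i$} if $\delta_i(u,v)=\delta_i(v,u)<\infty$. Splitting by the common value shows that the pairs tied at $i$ have cost $O(k)$. Given an edge $uv$, let $i$ be the first index at which its ends are not tied. We direct the edge from $u$ to $v$ if either
\begin{enumerate}
\item[(a)] $\delta_i(u,v)<\delta_i(v,u)$, or
\item[(b)] $\delta_i(u,v)=\delta_i(v,u)=\infty$ and $a_i(u)<a_i(v)$.
\end{enumerate}
If both values are infinite then $a_i(u)\neq a_i(v)$, since no vertex is in both classes of a biclique. So each edge receives exactly one direction.

Fix $i$. The ties at $1,\dots,i-1$ have cost $O(k^{i-1})$. Condition (a) has cost $O(k)$, as we see by splitting according to the value of $\delta_i(u,v)$. A pair satisfying these conditions is an edge exactly when it passes the $i$th reversed test, or a later test in either direction. These are $2(d-i)+1$ tests, so by Lemma \ref{tests} this last requirement has cost $O(k^{d-i})$. The total cost in case (a) is $O(k^d)$.

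The pairs satisfying (b) are all edges. They form the disjoint union, over $\alpha<\beta$, of the products
\[\{u:a_i(u)=\alpha,\ \beta\in N(u)\}\times\{v:a_i(v)=\beta,\ \alpha\in N(v)\},\]
and so have cost at most $r$. The total cost in case (b) is $O(k^{i-1})$.

Summing over $i$ gives $f_r(m)=O((\log m)^d)$, and Lemma \ref{onecover} transfers this bound to $g_r(m)$.
\end{proof}

\section{A larger gap when $\lbc(G)=4$}\label{four}

\begin{theorem}\label{fourthm}
There is a constant $c>0$ such that, for all sufficiently large $m$, some bipartite graph $G$ has a 4-local $m$-cover and satisfies
\[\lbp(G)\geq c\,\frac{(\log m)^2}{(\log\log m)^4}.\]
\end{theorem}

The proof gains one logarithm from each side of the graph, by applying the next lemma twice. The lemma takes a long enough sequence of sparse 0--1 vectors, and finds an affine combination of earlier terms that is short outside the support of a later one. Its proof is loosely modelled on the commutator estimates of Rochberg and Weiss \cite{rochberg}, though we use no results from there.

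For a positive integer $\ell$, put $S=\lceil7\sqrt\ell\,\rceil+5$ and $L=2\ell S^4$.

\begin{lemma}\label{average}
Let $t\geq L^S$. Let $\mathcal U$ be a family of non-empty subsets of $[t]$, with repetitions allowed, such that each point is in at most $\ell$ members. Then there are $z\in[t]$ and real numbers $q(x)$, for $x<z$, such that $\sum_xq(x)=1$ and
\[\sum_{u\in\mathcal U:\,z\notin u}\Big(\sum_{x\in u,\,x<z}q(x)\Big)^2<1.\]
\end{lemma}

\begin{proof}
We identify sets with their indicator vectors, and write $\mathbf 1$ for the indicator of $[t]$. Note that $\sum_{u\in\mathcal U}|u|\leq\ell t$. For $1\leq s\leq S$, let
\[K_s=\frac{\mathbf 1\mathbf 1^T}{t}+\sum_{u\in\mathcal U:\,|u|\geq L^s}\frac{uu^T}{|u|}.\]
Then $\tr K_s\leq1+\ell t/L^s\leq2\ell t/L^s$. By Cholesky factorisation, there is a lower triangular matrix $C_s$ with positive diagonal such that $C_s^TC_s=(I+S^2K_s)^{-1}$. Its operator norm is at most 1. Put $P_s=I-C_s$. We shall see that $P_s$ almost fixes large sets and almost annihilates small ones.

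If $u=\mathbf 1$, or if $u\in\mathcal U$ and $|u|\geq L^s$, then $K_s-uu^T/|u|$ is positive semidefinite. Hence
\begin{equation}\label{large}
\|C_su\|^2\leq u^T\big(I+S^2uu^T/|u|\big)^{-1}u\leq|u|/S^2.
\end{equation}
The diagonal entries of $C_s$ lie in $(0,1]$, so those of $P_s$ are non-negative, and
\begin{equation}\label{trace}
\tr P_s\leq-\ln\det C_s=\tfrac12\ln\det(I+S^2K_s)\leq\tfrac12S^2\tr K_s\leq S^2\ell t/L^s.
\end{equation}
Also $\|P_s\|_F^2=t-2\tr C_s+\|C_s\|_F^2\leq2\tr P_s$. The sum of $uu^T$ over the $u\in\mathcal U$ with $|u|\leq L^{s-1}$ is a symmetric non-negative matrix with row sums at most $\ell L^{s-1}$. So its operator norm is at most $\ell L^{s-1}$, and
\begin{equation}\label{small}
\sum_{u\in\mathcal U:\,|u|\leq L^{s-1}}\|P_su\|^2\leq\ell L^{s-1}\|P_s\|_F^2\leq\frac{2S^2\ell^2t}{L}=\frac{\ell t}{S^2}.
\end{equation}

Let $Q=P_1+\dots+P_S$, and let $s(u)$ be the number of $s\in[S]$ with $L^s\leq|u|$. Omitting terms with index greater than $S$, we have
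\[Qu-s(u)u=-\sum_{s\leq s(u)}C_su+P_{s(u)+1}u+\sum_{s\geq s(u)+2}P_su.\]
We take the norm of each of the three terms in the direct sum over all $u\in\mathcal U$. The first is at most $\sqrt{\ell t}$ by \eqref{large}. The second is at most $2\sqrt{\ell t}$, since each $P_s$ has operator norm at most 2. The third is at most $\sqrt{\ell t}$ by \eqref{small}. Therefore, writing $R(z)=\sum_{u\not\ni z}(Qu)_z^2$,
\[\sum_zR(z)\leq\sum_{u\in\mathcal U}\|Qu-s(u)u\|^2\leq16\ell t.\]
Moreover, $\|Q\mathbf 1-S\mathbf 1\|^2\leq t$ by \eqref{large}, and $\tr Q\leq2S^2\ell t/L\leq t$ by \eqref{trace}. By averaging, some $z$ satisfies
\[\frac{R(z)}{16\ell}+\big((Q\mathbf 1)_z-S\big)^2+Q_{zz}\leq3,\]
and all three terms on the left are non-negative.

Since $Q$ is lower triangular, the entries $Q_{zx}$ with $x<z$ have sum
\[(Q\mathbf 1)_z-Q_{zz}\geq S-5\geq7\sqrt\ell.\]
Divide these entries by their sum to obtain $q(x)$. The quantity in the lemma is then at most $R(z)/(49\ell)\leq48/49$.
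\end{proof}

We now construct the graph. Let $Z=[n]^{E(K_4)}$, so that a point of $Z$ has one coordinate for each edge of the complete graph on $\{1,2,3,4\}$. For $x\in Z$ and $i\in[4]$, let $x_{(i)}\in[n]^3$ be the restriction of $x$ to the three edges not containing $i$. The two sides of $G$, again called rows and columns, are copies of $Z$. Row $x$ is joined to column $y$ if $x_{(i)}=y_{(i)}$ for some $i$. In other words, the coordinates in which $x$ and $y$ differ all contain a common vertex of $K_4$. Fixing $i$ and the value of $x_{(i)}$ defines a biclique, and these bicliques form a 4-local $4n^3$-cover.

\begin{proof}[Proof of Theorem \ref{fourthm}]
We first arrange that each biclique $A\times B$ of the partition has a \emph{colour} $i\in[4]$, meaning that $x_{(i)}$ is constant on $A\cup B$.

Suppose that $A$ and $B$ are non-empty, and that each $(x,y)\in A\times B$ has $x_{(i)}=y_{(i)}$ for some $i$ in a given set of size $p$. Fix $x^0\in A$, and split $B$ according to the first such $i$ with $y_{(i)}=x^0_{(i)}$. Against the $i$th part, the rows with $x_{(i)}=x^0_{(i)}$ form a biclique of colour $i$. The remaining rows give the same problem with $p-1$ in place of $p$. So $A\times B$ splits into at most $T_p$ coloured bicliques, where $T_0=0$ and $T_p=p(1+T_{p-1})$. Since $T_4=64$, there is an $\ell$-local partition $\pi$ into coloured bicliques with $\ell=64\,\lbp(G)$.

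Let $c(x,y)$ be the colour of the biclique containing the edge from row $x$ to column $y$. For $e\in E(K_4)$, an \emph{$e$-line} is a set of $n$ points that differ only in coordinate $e$. If $x$ and $y$ are distinct points of an $e$-line, then they are adjacent and $c(x,y)\in e$.

Let $i\in e$. A point $z$ is \emph{row-good for $(e,i)$} if there is a real function $q$ on $Z$ with the following two properties.
\begin{enumerate}
\item[(i)] The values of $q$ sum to 1, and $q$ is supported on points $x\neq z$ of the $e$-line through $z$ for which $c(x,z)\neq i$.
\item[(ii)] The sum of $q(A)^2$, over all $A\times B\in\pi$ with $z\notin A$, is less than 1. Here $q(A)=\sum_{x\in A}q(x)$.
\end{enumerate}
We define \emph{column-good} in the same way, with the roles of rows and columns exchanged.

Let $D=\lceil2S\log L\rceil$, and suppose for a contradiction that $n\geq13(32\ell)^D$.

\begin{claim}
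On each $e$-line, at most $n/13$ points are row-good for neither of the pairs $(e,i)$ with $i\in e$. The same holds for column-good points.
\end{claim}

\begin{proof}[Proof of claim]
Let $e=ij$. Call a sequence of distinct points of the line an \emph{$i$-chain} if $c(x,z)=i$ whenever $x$ comes before $z$, and define $j$-chains similarly. We show by induction on $k$ that every subset $U$ of the line with $|U|\geq(32\ell)^k$ contains an $i$-chain and a $j$-chain whose lengths have product at least $2^k$. This is the usual argument from large homogeneous pairs to large homogeneous sets, as in \cite{alon}.

The case $k=0$ is trivial, so let $k\geq1$. There are at least $|U|^2/2$ ordered pairs of distinct points of $U$. The bicliques with $|A\cap U|<|U|/(8\ell)$ cover at most $|U|^2/8$ of them, since $\sum|B\cap U|\leq\ell|U|$. The same holds with $A$ and $B$ exchanged. So some $A\times B\in\pi$ has both $|A\cap U|$ and $|B\cap U|$ at least $|U|/(8\ell)$.

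Choose disjoint sets $A'\subseteq A\cap U$ and $B'\subseteq B\cap U$, each of size at least $|U|/(32\ell)$, and apply the induction hypothesis to both. The colour of $A\times B$ is $i$ or $j$, say $i$. Follow the $i$-chain from $A'$ by the $i$-chain from $B'$, and take the longer of the two $j$-chains. The product of the lengths is at least $2^{k-1}+2^{k-1}$, which completes the induction.

Now suppose that more than $n/13$ points of the line are row-good for neither pair. Then they contain a chain $T$ of length at least $2^{D/2}\geq L^S$, which we may assume is a $j$-chain. Apply Lemma \ref{average} to the non-empty sets $A\cap T$ with $A\times B\in\pi$. It gives a point of $T$ that is row-good for $(e,i)$, a contradiction. The argument for columns is symmetric.
\end{proof}

There are six choices of $e$, and $12/13<1$. So there is a point $z$ such that, for every $e$, it is row-good for some $(e,i)$ and column-good for some $(e,i')$. Fix such choices, and place $e$ in $\mathcal R_i$ and in $\mathcal C_{i'}$. Then $\sum_i(|\mathcal R_i|+|\mathcal C_i|)=12$.

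There must be an $i$ and \emph{distinct} edges $e\in\mathcal R_i$ and $e'\in\mathcal C_i$. Otherwise, $|\mathcal R_i|+|\mathcal C_i|$ equals 2 when both sets are non-empty, and is at most 3 when one is empty. At most one $\mathcal R_i$ is empty, because each edge of $K_4$ is assigned to one of its ends, and likewise at most one $\mathcal C_i$ is empty. The sum would then be at most 10.

Let $q$ show that $z$ is row-good for $(e,i)$, and let $q'$ show that it is column-good for $(e',i)$. If $q(x)\neq0$ and $q'(y)\neq0$, then $x$ and $y$ differ in exactly the two coordinates $e$ and $e'$. So they are adjacent, and $c(x,y)=i$. Since $\pi$ is a partition,
\[1=\sum_{x,y}q(x)q'(y)=\sum_{A\times B\in\pi\text{ of colour }i}q(A)\,q'(B).\]
Consider a term on the right. If $z\in A$, then $c(z,y)=i$ for all $y\in B$, and so $q'(B)=0$. Similarly, if $z\in B$ then $q(A)=0$. Only bicliques with $z\notin A$ and $z\notin B$ remain. By (ii) and the Cauchy--Schwarz inequality, their total is less than 1. This is a contradiction.

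Hence $n<13(32\ell)^D$, that is, $\log n=O(\sqrt\ell\,(\log\ell)^2)$. Taking $n=\lfloor(m/4)^{1/3}\rfloor$ completes the proof.
\end{proof}

Since $f_r(m)$ is non-decreasing in $r$, Corollary \ref{main} and Theorems \ref{upperthm} and \ref{fourthm} combine as follows.

\begin{corollary}
For $r\in\{2,3\}$, both $f_r(m)$ and $g_r(m)$ are $\Theta(\log m)$. For $r\in\{4,5\}$, both are $(\log m)^{2-o(1)}$.
\end{corollary}

Two natural statements remain beyond our methods. The first is the exact constant in Corollary \ref{main}. We have shown that $2.236<\Lambda<2.432$, and the construction of \cite{fgk} is still the best known.

\begin{question}
Is $\Lambda=\sqrt5$? Equivalently, is $f_2(m)=(2+o(1))\log_5m$?
\end{question}

The second is the exponent for larger $r$. Lemma \ref{average} needs sparse 0--1 vectors as its input, but the vector it produces need not be sparse. For this reason we have been able to use it only once on each side of the graph, and for $r\geq6$ we have no lower bound better than Theorem \ref{fourthm}.

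\begin{question}
Is $f_r(m)=\Theta_r\big((\log m)^{\lfloor r/2\rfloor}\big)$ for every $r\geq4$?
\end{question}

\end{document}
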